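# All-Order Odderon Solution of the Balitsky-Kovchegov Equation for Quark-Quark Scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Balitsky-Kovchegov (BK) equation for quark-quark scattering in the odderon channel, to all loop orders and for any number of colors. This gives the signature-odd color-singlet amplitude at next-to-next-to-leading logarithmic accuracy, where published results stop at four loops. The infrared poles sum to a closed form, and the finite part is a sum over odd conformal spins. The corresponding entry of the soft anomalous dimension is minus the derivative of the known next-to-leading logarithmic entry. We also find the exact radius of convergence of the hard function. The known two-, three- and four-loop results are reproduced.

## I. Introduction

When the energy of a collision is much larger than the momentum transfer, loop corrections in quantum chromodynamics (QCD) are enhanced by powers of $\ln|s/t|$. At leading logarithmic (LL) accuracy, two quarks exchange one Reggeized gluon [1]. Two-Reggeon exchange enters at next-to-leading logarithmic (NLL) accuracy, and three-Reggeon exchange at next-to-next-to-leading logarithmic (NNLL) accuracy. The color-singlet part of three-Reggeon exchange is the odderon.

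The BK equation governs the rapidity dependence of dipole scattering [2,3]. Li recently adapted its derivation to a projectile quark and a target quark [4]. The resulting equation was not solved, but was argued to give an amplitude that grows with rapidity. It treats the quark-gluon system as three independent scatterers, and it contains the color sum $(N_c^2-1)/2$ where $C_F$ is required. We therefore start from the single-quark member of Balitsky's hierarchy [2], in which the quark-gluon system becomes a quark times a dipole.

Much is known about the solution of this hierarchy for partonic amplitudes [5]. For two Reggeons, the infrared poles have been summed to all orders [6], and the finite terms have been computed through thirteen loops [7]. For three Reggeons, the amplitude is known at three loops [8,9] and at four loops [10]. Evolution equations for individual color channels are given in Ref. [11]. All-order odderon solutions exist for colorless projectiles [12–14], but they do not determine the infrared-divergent amplitude of two quarks.

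Here we obtain that amplitude to all orders by treating the quark as one end of a very large dipole. The dipole amplitude is finite, and its two-dimensional form was found by Kovchegov, Szymanowski and Wallon [13]. We show that the effect of the distant antiquark can be computed exactly in dimensional regularization and subtracted. Distant spectators were used earlier in connection with the Mueller-Tang pomeron [15,16], and the separation of soft and two-dimensional contributions follows the strategy of Ref. [7]. The new results are the amplitude (22), the anomalous dimension (28) and the hard function (29).

Section II contains the derivation and the comparison with fixed-order results. Section III is a summary.

## II. Odderon solution of the BK equation for quark-quark scattering

We work in $d=2-2\epsilon$ transverse dimensions, with the $\overline{\rm MS}$ coupling at $\mu^2=-t=p^2$. The helicity-conserving amplitude is

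$$
\mathcal M=\frac{8\pi\alpha_s s}{t}\left[M_8\;t^a\otimes t^a+M_1\;1\otimes1\right],\tag{1}
$$

with $M_8=1$ and $M_1=0$ at tree level. Superscripts $(\pm)$ denote signature. We define

$$
Y=\frac{\alpha_sN_c}{\pi}\left(\ln\left|\frac st\right|-\frac{i\pi}2\right),\qquad
r=e^{\epsilon\gamma_E}\frac{\Gamma^2(1-\epsilon)\Gamma(1+\epsilon)}{\Gamma(1-2\epsilon)},\qquad
\omega=\frac{Yr}{2\epsilon},
$$

$$
R(\epsilon)=\frac{\Gamma^3(1-\epsilon)\Gamma(1+\epsilon)}{\Gamma(1-2\epsilon)}-1=-2\zeta_3\epsilon^3-3\zeta_4\epsilon^4-6\zeta_5\epsilon^5+\dots\tag{2}
$$

The color factors are

$$
c_1=\frac{N_c^2-1}{2N_c^2},\qquad c_8=\frac{N_c^2-4}{2N_c},\qquad c_0=c_1c_8 .
$$

Our object is the NNLL part of $M_1^{(-)}$, which consists of the terms $\alpha_s^2Y^k$ with $k\ge0$. Throughout, $O(\epsilon)$ refers to each coefficient of the expansion in $Y$.

**First, we reduce the evolution to two linear equations.** Let $U_x$ be a Wilson line, $S(x)={\rm tr}\,U_x/N_c$ and $S(x,y)={\rm tr}(U_xU_y^\dagger)/N_c$. For any $N_c$, these operators obey [2,5,8]

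$$
\begin{aligned}
\partial_YS(x)&=\int_z|E(x-z)|^2\,[S(x,z)S(z)-S(x)],\\
\partial_YS(x,y)&=\int_z|E(x-z)-E(y-z)|^2\,[S(x,z)S(z,y)-S(x,y)],
\end{aligned}\tag{3}
$$

where

$$
E(z)=\frac z{|z|^d},\qquad\int_z=\frac{\Gamma^2(1-\epsilon)}{2\pi}\left(\frac{\pi e^{\gamma_E}\mu^2}4\right)^{\epsilon}\int d^dz .
$$

The first line of Eq. (3) is the BK equation for a single quark.

Write $U=e^{igW}$, where $W$ is the Reggeon field. Equation (12) of the first paper of Ref. [10] expresses the odd NNLL amplitude through leading-order $3\to3$, $1\to3$ and $3\to1$ transitions, together with single-Reggeon exchange. Every term with a single Reggeon is a color octet. The singlet therefore requires only the part of Eq. (3) that is cubic in $W$.

The cubic parts of $S(x)$ and $S(x,y)$ are proportional to ${\rm tr}\,W_x^3$ and ${\rm tr}(W_x-W_y)^3$. Neither operator has a linear part, so the products in Eq. (3) linearize exactly at this order. Let $A(x)$ and $O(x,y)$ be the matrix elements of the cubic parts against a target quark at the origin. Then

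$$
\partial_YA(x)=\int_z|E(x-z)|^2\,[O(x,z)+A(z)-A(x)],\tag{4}
$$

$$
\partial_YO(x,y)=\int_z|E(x-z)-E(y-z)|^2\,[O(x,z)+O(z,y)-O(x,y)].\tag{5}
$$

We normalize the initial conditions as $A=\phi(x)^3$ and $O=[\phi(x)-\phi(y)]^3$. Here $\phi$ is $-4\pi$ times the transverse propagator,

$$
\phi(x)=\frac{\rho(x)}\epsilon,\qquad\rho(x)=\Gamma(1-\epsilon)\left(\frac{e^{\gamma_E}\mu^2x^2}4\right)^\epsilon .\tag{6}
$$

For a function of $x$, let $\langle f\rangle$ be its Fourier transform at momentum $p$, divided by that of $\phi$. One-gluon exchange is $i\alpha_s\phi\,t^a\otimes t^a$. Singlet three-gluon exchange is $(i\alpha_s\phi)^3/3!$ times $d^{abc}d^{abc}/(16N_c^2)=c_0/4$. Hence

$$
M_1^{(-)}=-\frac{\alpha_s^2c_0}{24}\,\langle A\rangle .\tag{7}
$$

**Second, we find the quark amplitude inside a large dipole.** We claim that, at each order in $Y$ and for $|x|\ll|y|$,

$$
O(x,y)=A(x)+B(y)+C(x,y)+\text{power corrections}.\tag{8}
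$$

Here $A$ is the solution of Eq. (4), $B$ depends only on $y$, and $C$ is a sum of monomials $\rho(x)^i\rho(y)^j$ with $i,j\ge1$. At $Y=0$ the claim holds with

$$
C=3\phi(x)\phi(y)^2-3\phi(x)^2\phi(y).
$$

For the induction step we expand by regions [17], splitting the integral (5) at $|z|=\Lambda$ with $|x|\ll\Lambda\ll|y|$. Up to power corrections, the integrand is

$$
\begin{aligned}
|z|<\Lambda:&\quad|E(x-z)|^2\,\big[O(x,z)+A(z)-A(x)+C(z,y)-C(x,y)\big],\\
|z|>\Lambda:&\quad|E(z)-E(z-y)|^2\,\big[O(z,y)+B(z)-B(y)+C(x,z)-C(x,y)\big].
\end{aligned}\tag{9}
$$

Near $|z|=\Lambda$, both lines reduce to the same sum of powers $|z|^{-d+2j\epsilon}$ with $j\ge1$. The dependence on $\Lambda$ thus cancels, and each line can be integrated over all $z$ by analytic continuation in $\epsilon$. Every resulting integral has a single scale and gives a monomial.

The terms that depend only on $x$ reproduce Eq. (4), and those that depend only on $y$ determine $B$. This establishes Eq. (8). The mixed terms obey a closed equation,

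$$
\partial_YC=(\mathcal D_x+\mathcal D'_y)\,C,\tag{10}
$$

with

$$
\mathcal Df(x)=\int_z|E(x-z)|^2[f(z)-f(x)],\qquad
\mathcal D'f(y)=\int_z|E(z)-E(z-y)|^2[f(z)-f(y)].
$$

The functions $A$, $B$ and $C$ have poles in $\epsilon$, but their sum does not. Indeed, the bracket in Eq. (5) vanishes at $z=x$ and $z=y$, and the kernel falls as $|z|^{-4+4\epsilon}$. Each coefficient of $O$ is therefore analytic near $\epsilon=0$.

On a small circle around $\epsilon=0$, the remainder in Eq. (8) is uniformly power suppressed. By Cauchy's formula, the Laurent coefficients of $A+B+C$ then differ from those of $O$ only by power corrections. They are also polynomials in $\ln x^2$ and $\ln y^2$, so the pole coefficients must vanish. The finite term is the leading-power part $O_{\rm lp}$ of the two-dimensional solution. Since $\langle B\rangle=0$ for $p\ne0$,

$$
\langle A\rangle=\langle O_{\rm lp}\rangle-\langle C\rangle+O(\epsilon).\tag{11}
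$$

**Third, we compute $\langle C\rangle$.** The Fourier transform of a power gives

$$
\langle\phi^n\rangle=\frac{n\,g_n}{\epsilon^{n-1}},\qquad
g_n=e^{(n-1)\epsilon\gamma_E}\frac{\Gamma^n(1-\epsilon)\,\Gamma(1+(n-1)\epsilon)}{\Gamma(1-n\epsilon)},
$$

with $g_1=1$ and $g_2=r$. In momentum space, $\mathcal D$ is multiplication by the gluon trajectory $r(\mu^2/p^2)^\epsilon/(2\epsilon)$. It follows that

$$
\mathcal D\rho^n=\frac{n\,b_n}{2\epsilon(n+1)}\,\rho^{n+1},\qquad b_n=\frac{r\,g_n}{g_{n+1}} .\tag{12}
$$

In particular, $b_1=1$ and $b_0=1+R$.

In $\mathcal D'$, the term $|E(z-y)|^2$ gives $\mathcal D$, and the term $|E(z)|^2$ is scaleless. The cross term is found by integration by parts, because $\rho^nE\propto\nabla\rho^{n+1}$ and $\nabla\cdot E$ is a delta function:

$$
\int_z\rho(z)^n\,E(z)\cdot E(z-y)=-\frac{\rho(y)^{n+1}}{2\epsilon(n+1)} .
$$

Adding the three terms,

$$
\mathcal D'\rho^n=-\frac{n\,(2-b_n)}{2\epsilon(n+1)}\,\rho^{n+1}.\tag{13}
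$$

Now let $\rho=\rho(y)$, $v=-Y\rho/(2\epsilon)$ and $P_k=\prod_{j=1}^k(2-b_j)$. Exponentiating Eq. (10) and using $b_1=1$, we obtain

$$
-\langle C\rangle=\frac{6e^\omega}{\epsilon^2}\sum_{k\ge0}\frac{v^k}{k!}\left[\frac{r\rho\,P_k}{k+1}-\frac{\rho^2P_{k+1}}{k+2}\right].\tag{14}
$$

This expression is exact in $\epsilon$.

To extract its poles, note that the coefficient of $\epsilon^i$ in $\ln b_j$ is a polynomial in $j$ of degree at most $i-1$. Thus $\ln(2-b_j)$ is $\epsilon$ times a power series in $\epsilon j$ and $\epsilon$. Summing over $j$ shows that $P_k$ is a power series in $\epsilon k$ and $\epsilon$.

The recursion $P_k=(2-b_k)P_{k-1}$ is then a polynomial identity in $k$ at each order. At $k=0$ it gives $P_{-1}=1/(1-R)$. Consequently

$$
P_k=\frac1{1-R}+(k+1)\,\epsilon\,Q(\epsilon k,\epsilon)\tag{15}
$$

for some power series $Q$.

Put $\rho=re^{\epsilon\lambda}$. Then $\lambda=\ln(\mu^2y^2)+{\rm const}+O(\epsilon)$ and $\omega+v=-Y\lambda/2+O(\epsilon)$. The first term of Eq. (15) contributes to Eq. (14) the elementary sum

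$$
\frac{24}{Y^2(1-R)}\left[(\omega-1)e^\omega+(1-\omega-v)e^{\omega+v}\right].
$$

For the second term we use

$$
e^{-v}\sum_k\frac{v^k}{k!}(\epsilon k)^i=\left(-\frac Y2\right)^i+O(\epsilon).
$$

Its contribution is then finite, and equals $-6e^{-Y\lambda/2}(\lambda+\partial_a)Q(a,0)$ at $a=-Y/2$. Altogether,

$$
-\langle C\rangle=\frac{24\,(\omega-1)e^\omega}{Y^2(1-R)}+e^{-Y\lambda/2}\,[d_0(Y)+d_1(Y)\lambda]+O(\epsilon).\tag{16}
$$

The Laurent series $d_0$ and $d_1$ will not be needed.

**Fourth, we compute $\langle O_{\rm lp}\rangle$.** We treat transverse vectors as complex numbers. Define

$$
h=\frac{1+n}2+i\nu,\qquad\bar h=\frac{1-n}2+i\nu,\qquad\kappa=\frac{|n|}2+i\nu,
$$

and write $[z]^h=z^hz^{*\bar h}$. We also need

$$
\chi=-2\gamma_E-2\,{\rm Re}\,\psi\!\left(\tfrac12+\kappa\right),\qquad
\sigma=\frac{\nu^2+n^2/4}{[\nu^2+(n-1)^2/4]\,[\nu^2+(n+1)^2/4]} .\tag{17}
$$

At $\epsilon=0$, the solution of Eq. (5) with initial value $\ln^3(|x|^2/|y|^2)$ is Eq. (18) of Ref. [13], with the ends of the target dipole at $0$ and $\infty$. In our normalization it reads

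$$
O=-\frac{24}\pi\sum_{n\ \rm odd}\int_{-\infty}^\infty d\nu\,\sigma\chi\,e^{Y\chi}\,\Psi_{n\nu},\qquad
\Psi_{n\nu}=-\frac1\pi\int d^2z\left[\frac{x-y}{(x-z)(y-z)}\right]^h[z]^{h-1}.\tag{18}
$$

The limit $x/y\to0$ is not uniform in $n$ and $\nu$, so we take it with a Mellin transform. Set $\xi=x/(x-y)$ and $z=x(1-q)$. For odd $n$,

$$
\Psi_{n\nu}=\frac1\pi\int d^2q\,[q]^{-h}[1-q]^{h-1}[1-\xi q]^{-h}.
$$

We apply the complex beta integral [18],

$$
\frac1\pi\int d^2q\,[q]^{a-1}[1-q]^{b-1}=\frac{\Gamma(a)\Gamma(b)\Gamma(1-\bar a-\bar b)}{\Gamma(1-\bar a)\Gamma(1-\bar b)\Gamma(a+b)},
$$

first to $\xi$ and then to $q$. For $Y>0$ and $0<{\rm Re}\,\beta<1/2$, all sums and integrals converge absolutely, and

$$
\frac1\pi\int d^2\xi\,|\xi|^{2\beta-2}\,O=-24\,\frac{\Gamma^2(\beta)}{\Gamma^2(1-\beta)}\,\Theta(Y,\beta),\tag{19}
$$

where

$$
\Theta(Y,\beta)=-\frac1\pi\sum_{n\ \rm odd}\int d\nu\,\sigma\chi\,e^{Y\chi}\,
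\frac{\Gamma(\frac12+\kappa-\beta)\,\Gamma(\frac12+\kappa^*-\beta)}{\Gamma(\frac12+\kappa+\beta)\,\Gamma(\frac12+\kappa^*+\beta)} .
$$

The integrand is regular at $|n|=1$, $\nu=0$, because $\chi\simeq-2\zeta_3\nu^2$ there.

At large $\kappa$, the integrand is the $Y$ derivative of

$$
e^{-2\gamma_EY}|\kappa|^{-2-2Y-4\beta}\,[1+O(|\kappa|^{-2})].
$$

By Poisson summation, the sum over $n$ can be replaced by an integral when locating singularities. In the domain ${\rm Re}(Y+2\beta)>-1$, ${\rm Re}\,\beta<1$, this gives

$$
\Theta(Y,\beta)=-\partial_Y\frac{e^{-2\gamma_EY}}{Y+2\beta}+\text{holomorphic}.\tag{20}
$$

For ${\rm Re}\,\beta>0$, we may therefore expand Eq. (19) in $Y$. At each order, the pole at $\beta=0$ encodes the polynomial in $\ell=\ln(|x|^2/|y|^2)$ that makes up $O_{\rm lp}$. Summing the orders, $O_{\rm lp}$ is the integral of $e^{-\beta\ell}/(2\pi i)$ times Eq. (19) around the circle $|\beta|=1/4$. This integral is analytic for $|Y|<1/2$.

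For $Y\ne0$, the circle encloses two double poles, at $\beta=0$ and $\beta=-Y/2$. Writing $\Theta(Y)=\Theta(Y,0)$, we find

$$
O_{\rm lp}=24\,\Theta(Y)\,\ell+(\text{independent of }\ell)+e^{Y\ell/2}\times(\text{linear in }\ell).
$$

Since $\langle\ln x^2\rangle=1$ at $\epsilon=0$,

$$
\langle O_{\rm lp}\rangle=24\,\Theta(Y)+e^{-Y\lambda/2}\times(\text{linear in }\lambda).\tag{21}
$$

We now insert Eqs. (16) and (21) into Eq. (11). The left side does not depend on the position of the antiquark. The functions $1$, $e^{-Y\lambda/2}$ and $\lambda e^{-Y\lambda/2}$ are linearly independent, so the terms containing $e^{-Y\lambda/2}$ cancel. Using Eq. (7), and adding a term of order $\epsilon^3$ to make regularity at $Y=0$ manifest, we arrive at the main result:

$$
\boxed{\;M_1^{(-)}=-\alpha_s^2c_0\left[\frac{1+(\omega-1)e^\omega}{Y^2\,[1-R(\epsilon)]}+\Theta(Y)-\frac1{Y^2}+O(\epsilon)\right]\;}\tag{22}
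$$

with

$$
\Theta(Y)=-\frac1\pi\sum_{n\ \rm odd}\int_{-\infty}^\infty d\nu\;\sigma\,\chi\,e^{Y\chi}.\tag{23}
$$

The sum converges for ${\rm Re}\,Y>0$, and Eq. (20) continues it to a neighborhood of $Y=0$. The first term of Eq. (22) contains every infrared pole at every loop order.

**Fifth, we renormalize the infrared poles.** They factorize as $M=ZH$, where $H$ is the finite hard function [8,10]. The running of the coupling and the collinear terms affect only lower logarithmic towers in this channel. We can thus take

$$
Z=\mathcal P\exp\left[\frac1{2\epsilon}\int_0^1\frac{d\theta}\theta\,\mathbf\Gamma(\theta\alpha_s)\right],
$$

with smaller $\theta$ ordered to the left. The relevant entries of the soft anomalous dimension are

$$
\mathbf\Gamma_{88}=Y+i\alpha_sc_8,\qquad
\mathbf\Gamma_{18}=i\alpha_sc_1\,G(Y)+\alpha_s^2c_0\,K(Y),\qquad
\mathbf\Gamma_{11}=0 .\tag{24}
$$

Here $\mathbf\Gamma_{18}$ takes the octet to the singlet, and $K$ is the unknown NNLL term.

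We use two results of Ref. [6]. The first is that the octet Reggeizes in both signatures, so its leading towers are $M_8=e^\omega[1+i\alpha_sc_8r/(2\epsilon)]$. The second is that the NLL function $G$ is the entire function defined by

$$
\sum_{k\ge0}(2\epsilon)^kG^{(k)}(0)=\frac1{1-R(\epsilon)},\qquad
G=1-\frac{\zeta_3}{24}Y^3-\frac{\zeta_4}{128}Y^4-\dots\tag{25}
$$

We have $M_1=H_1+Z_{18}H_8$ with $H_8=Z_{88}^{-1}M_8$. Therefore

$$
Z_{18}H_8=\frac{e^\omega}{2\epsilon}\int_0^1d\theta\,e^{-\theta Y/2\epsilon}
\left[i\alpha_sc_1G(\theta Y)+\alpha_s^2c_0\,\theta K(\theta Y)\right]
\left[1+i\alpha_sc_8\frac{r-\theta}{2\epsilon}\right].
$$

With $\eta=\theta Y$, the part of order $\alpha_s^2$ is

$$
-\alpha_s^2c_0\,\frac{e^\omega}{Y^2}\int_0^Y\frac{d\eta}{2\epsilon}\,e^{-\eta/2\epsilon}
\left[\left(\omega-\frac\eta{2\epsilon}\right)G(\eta)-\eta K(\eta)\right].\tag{26}
$$

Choose $K=-G'$. The exponential times the bracket then becomes

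$$
(\omega-1)\,e^{-\eta/2\epsilon}G+\partial_\eta\!\left(\eta\,G\,e^{-\eta/2\epsilon}\right).
$$

Repeated integration by parts and Eq. (25) give

$$
\int_0^Y\frac{d\eta}{2\epsilon}\,e^{-\eta/2\epsilon}G(\eta)=\frac1{1-R}-e^{-Y/2\epsilon}\left[G(Y)+2\epsilon G'(Y)+O(\epsilon^2)\right].
$$

Since $\omega-Y/(2\epsilon)=O(\epsilon)$, Eq. (26) equals

$$
-\alpha_s^2c_0\left[\frac{(\omega-1)e^\omega}{Y^2(1-R)}+\frac{G-YG'}{Y^2}+O(\epsilon)\right].\tag{27}
$$

This has exactly the poles of Eq. (22).

The choice is unique. At the lowest order where it appears, a change of $K$ leaves an uncanceled simple pole. A signature-odd NLL entry in $\mathbf\Gamma_{11}$ would leave a double pole, through its ordered product with $\mathbf\Gamma_{18}$, and a change of $K$ at the same order cannot remove it. We conclude that

$$
\boxed{\,K(Y)=-G'(Y)\,}=\frac{\zeta_3}8Y^2+\frac{\zeta_4}{32}Y^3+\frac{\zeta_5}{128}Y^4+\frac{5\zeta_6-3\zeta_3^2}{3840}Y^5+\frac{\zeta_7-\zeta_3\zeta_4}{5120}Y^6+\dots\tag{28}
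$$

The term $Y^k$ belongs to $k+2$ loops. Equivalently, the two towers in Eq. (24) combine into $\mathbf\Gamma_{18}=i\alpha_sc_1G(\mathbf\Gamma_{88})$ at this accuracy.

Subtracting Eq. (27) from Eq. (22) gives the hard function,

$$
\boxed{\;H_1^{(-)}=-\alpha_s^2c_0\left[\Theta(Y)+\frac d{dY}\frac{G(Y)}Y\right]\;}\tag{29}
$$

**Next, we examine the dependence on rapidity.** For odd $n$ we have $\chi\le0$ and $\sigma>0$. Thus $\Theta$ is positive and strictly decreasing for $Y>0$. At large $Y$, the region $|n|=1$, $\nu\to0$ dominates. There $\sigma\simeq1/(4\nu^2)$, and the Gaussian integral gives

$$
\Theta(Y)\simeq\sqrt{\frac{\zeta_3}{2\pi Y}} .\tag{30}
$$

The function $\Theta$ is the odderon counterpart of the Mueller-Tang amplitude summed over conformal spins [15,19].

To find its singularities, write $\Theta=-T'$ with

$$
T(Y)=\frac1\pi\sum_{n\ \rm odd}\int d\nu\,\sigma e^{Y\chi}.
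$$

The double pole at $|n|=1$, $\nu=0$ has no residue, so the contour may pass on either side of it. At large $\kappa$,

$$
\sigma e^{Y\chi}\sim e^{-2\gamma_EY}|\kappa|^{-2-2Y}
\left(1+\frac{6-Y}{24\kappa^2}+\dots\right)\left(1+\frac{6-Y}{24\kappa^{*2}}+\dots\right).
$$

The term $\kappa^{-2j}\kappa^{*-2k}$ produces a pole at $Y=-j-k$, weighted by its angular average. Only $j=k$ survives. The singularity nearest to the origin, apart from $1/Y^2$, is therefore

$$
\Theta(Y)\simeq\frac{e^{4\gamma_E}}{9\,(Y+2)^2}.\tag{31}
$$

Since $G$ is entire, the perturbative series of the hard function (29) has radius of convergence exactly $2$ in $Y$.

**Finally, we compare with fixed-order results.** We project Eqs. (14), (15) and (19) of the first paper of Ref. [10] on the singlet. This sets $(\mathbf T_{s-u}^2)^2\to c_0$ and removes the terms proportional to the tree amplitude. It also sets $\mathbf T_t^2\to N_c$ between two factors of $\mathbf T^2_{s-u}$, and $\mathbf T_t^2\to0$ on their left. With $f=\zeta_3+\frac32\epsilon\zeta_4$, the published result is

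$$
M_1^{(-)}=-\alpha_s^2c_0\left[\frac{r^2(1-6\epsilon^3f)}{8\epsilon^2}+\frac{Yr^3(1+2\epsilon^3f)}{24\epsilon^3}+\frac{Y^2r^4(1-2\epsilon^3f)}{128\epsilon^4}+\dots\right].
$$

The first term of Eq. (22) expands as

$$
(1-2\epsilon^3f+\dots)\left[\frac{r^2}{8\epsilon^2}+\frac{Yr^3}{24\epsilon^3}+\frac{Y^2r^4}{128\epsilon^4}+\dots\right].
$$

All the poles agree. The finite terms agree if and only if

$$
\Theta(Y)=\frac1{Y^2}+\frac{\zeta_3}6\,Y+O(Y^3).\tag{32}
$$

We derive Eq. (32) directly from Eq. (23). Let $\tau(z)=\gamma_E+\frac12[\psi(1+z)+\psi(1-z)]$. It satisfies

$$
\tau(z+1)=\tau(z)+\frac1{2z}+\frac1{2(z+1)},\qquad\tau(z)=-\zeta_3z^2+O(z^4).
$$

The integrand of $T$ factorizes:

$$
\sigma e^{Y\chi}=-\tfrac14F(h)F(\bar h),\qquad F(z)=\left(\frac1z+\frac1{z-1}\right)e^{Y/2z-Y\tau(z)}.
$$

For $Y>0$, we close the $\nu$ contour in the half-plane ${\rm Re}(i\nu)>0$. The singularities lie at integers $(h,\bar h)=(a,b)$ with $a,b\ge0$ and $a-b$ odd. Hence

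$$
T=\tfrac12\mathop{\rm Res}_{\delta=0}\sum_{a-b\ \rm odd}F(a+\delta)F(b+\delta).
$$

We insert the projector $[1-(-1)^{a+b}]/2$ and shift the summation index in the terms with $1/(z-1)$. The boundary term at $a=0$ contributes $-1$, and

$$
T=-1+\frac14\mathop{\rm Res}_{\delta=0}\left(F_+^2-F_-^2\right),\qquad
F_\pm=\sum_{a\ge0}(\pm1)^a\,\frac{e^{Y/2z}\pm e^{-Y/2z}}z\,e^{-Y\tau(z)}\bigg|_{z=a+\delta}.\tag{33}
$$

The sum of $(e^{Y/2z}-e^{-Y/2z})e^{-Y\tau(z)}$ over $a$ telescopes. Subtracting $2/Y$ times this sum from $F_+$ leaves a series that can be expanded term by term. We obtain

$$
\begin{aligned}
F_+&=\frac2Y\,e^{Y/2\delta-Y\tau(\delta)}+\sum_{a\ge0}\left(\frac{Y^2}{6z^3}+\frac{Y^4}{240z^5}+\dots\right)e^{-Y\tau(z)},\\
F_-&=Y\sum_{a\ge0}\frac{(-1)^a}{z^2}\,[1-Y\tau(z)]+O(Y^3).
\end{aligned}
$$

Taking residues, with $S_k(a)=\sum_{j=1}^aj^{-k}$,

$$
\begin{aligned}
\tfrac14\,{\rm Res}\,F_+^2&=\frac1Y+\frac23\zeta_3Y^2+O(Y^4),\\
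\tfrac14\,{\rm Res}\,F_-^2&=\frac34\zeta_3Y^2-\frac{Y^3}2\left[\frac{\zeta_2^2}8-\sum_{a\ge1}(-1)^a\left(\frac{2S_1(a-1)}{a^3}+\frac{S_2(a-1)}{a^2}\right)\right]+O(Y^4).
\end{aligned}
$$

The square bracket vanishes by the shuffle identity

$$
{\rm Li}_2(x)^2=\sum_{a\ge1}x^a\left[\frac{4S_1(a-1)}{a^3}+\frac{2S_2(a-1)}{a^2}\right]
$$

at $x=-1$. Thus $T=1/Y-1-\zeta_3Y^2/12+O(Y^4)$, which proves Eq. (32). Expanding Eq. (33) further gives any higher coefficient as nested sums.

The renormalized quantities agree as well. The first term of Eq. (28) is the singlet projection of the four-loop anomalous dimension, Eqs. (28) and (29) of the same paper. Our Eq. (29) expands as

$$
H_1^{(-)}=-\alpha_s^2c_0\left[\frac{\zeta_3}{12}Y-\frac{3\zeta_4}{128}Y^2+O(Y^3)\right],
$$

and its $Y^2$ term is the singlet projection of Eq. (30) there. None of these three-Reggeon fixed-order results was used in the derivation.

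## III. Summary

We have solved the quark-quark BK equation in the three-Reggeon color-singlet channel. Equation (22) gives the signature-odd singlet amplitude at NNLL accuracy, through its finite part, at every loop order. Equations (28) and (29) give the associated soft anomalous dimension and hard function. The results hold for any $N_c$ and do not depend on the matter content.

The rapidity dependence arises at fixed $\alpha_s(-t)$, so it does not require the rapidity-dependent coupling proposed in Ref. [4]. The finite odderon function $\Theta$ decreases with rapidity and falls as $Y^{-1/2}$. The perturbative series of the hard function has radius of convergence $2$ in $Y$.

We have not solved the color-octet part of the NNLL amplitude. Its evolution generates three Wilson lines at distinct points and does not close on dipoles, so the present method does not apply to it.
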